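\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A Castelnuovo bound for holomorphic curves with boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that area bounds the genus and the number of boundary components of an embedded holomorphic curve with boundary on a real-analytic totally real submanifold of a compact complex manifold. No genericity or global symmetry is assumed. Analyticity cannot be dropped: we construct a smooth Lagrangian torus which bounds embedded curves of every positive genus in a single relative homology class.
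\end{abstract}

\maketitle

\section{Introduction}

This article answers the following question in the integrable setting: does the area of an embedded holomorphic curve with boundary control its topology? For closed curves in projective space the answer is Castelnuovo's theorem. With boundary, the answer is yes if the boundary condition is real-analytic, and no if it is merely smooth.

Throughout, $X$ is a Hermitian complex manifold of dimension $n\ge2$, and $L\subset X$ is a properly embedded totally real submanifold of real dimension $n$.

\begin{Definition}[Bordered curve, almost injectivity]
A \emph{bordered curve} in $(X,L)$ is a continuous map $u:(\Sigma,\partial\Sigma)\to(X,L)$, holomorphic in the interior, where $\Sigma$ is a compact connected Riemann surface with non-empty boundary. It is \emph{almost injective} if it is injective outside a finite subset of $\Sigma$.
\end{Definition}

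\begin{Definition}[Complexity]
Let $u$ be almost injective, and let $\Sigma$ have genus $g$ and $h$ boundary components. The \emph{complexity} of $u$ is
\[
b_1(u(\Sigma))=2g+h-1+\sum_{p\in u(\Sigma)}\big(\#u^{-1}(p)-1\big).
\]
\end{Definition}

\begin{Theorem}[Area bounds topology]\label{thm:main}
Suppose that $L$ is real-analytic. Let $K\subset X$ be compact and let $\Lambda>0$. Then the almost injective bordered curves in $(X,L)$ with image in $K$ and area at most $\Lambda$ have bounded complexity.
\end{Theorem}

\begin{Corollary}\label{cor:kahler}
Let $X$ be compact K\"ahler and let $L$ be a real-analytic Lagrangian. Each class in $H_2(X,L;\bZ)$ contains embedded bordered curves of only finitely many types $(g,h)$. This holds in particular for every compact special Lagrangian in a compact Calabi--Yau manifold.
\end{Corollary}
\begin{proof}
The class determines the area. A Ricci-flat K\"ahler metric is real-analytic, and so are its minimal submanifolds, by elliptic regularity.
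\end{proof}

\begin{Theorem}[Failure for smooth boundary conditions]\label{thm:smooth}
Let $X=\bP^1\times\bC/(\bZ+i\bZ)$ with its standard K\"ahler form. There are a smooth Lagrangian torus $L\subset X$ and a class in $H_2(X,L;\bZ)$ which contains embedded bordered curves of every genus $g\ge1$.
\end{Theorem}

\begin{Remark}
The bound in Theorem~\ref{thm:main} is locally uniform in a real-analytic family $(L_t)_{t\in\bR^d}$: apply the theorem to the total space of the family in $X\times\bC^d$. Our proof gives no explicit value for the bound, and it does not treat non-integrable almost complex structures.
\end{Remark}

\subsection*{Outline of proof}
We show that a sequence of curves of bounded area has a subsequence contained in the members of a finite-dimensional analytic family. Near $L$ there is an antiholomorphic reflection $\sigma$, and each curve together with its mirror image is a cycle without boundary there. The difficulty is that the limit curve can share a component with its mirror image. Then the curve is not an analytic function of its double, and the theory of cycle spaces does not apply directly.

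We therefore separate the sheets one scale at a time. On suitable annuli, suppose that the sheets form clusters of diameter $\eps$, at mutual distances much larger than $\eps$, around graphs which depend analytically on finitely many parameters. Cauchy's formula gives a Fredholm equation for the centres of the clusters, with error $O(\eps)$. Hence the centres depend on finitely many parameters up to $O(\eps)$. Noetherianity then shows that the clusters still have diameter $O(\eps)$ on wider annuli. After dividing by $\eps$ we obtain a leading term which splits some cluster. This can happen only finitely many times.

\subsection*{Relations to previous work}
Closed curves: In a complex manifold, the analogue of Theorem~\ref{thm:main} follows from Bishop's theorem \cite{Bishop} and the finite-dimensionality of Barlet's cycle space \cite{Barlet}; see \cite{Fujiki}. By doubling, this also handles the case where $L$ is the fixed locus of a global antiholomorphic involution. Doan and Walpuski \cite{DW} study the question for closed curves in almost complex manifolds and obtain bounds under rigidity assumptions.

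Curves with boundary: Compactness theorems such as \cite{IShev,ISuk} assume a bound on the topology. Area is known to bound the length of the boundary \cite{GS,Duval}. The closest result known to us is due to Cieliebak, Ekholm and Latschev \cite{CEL}, who bound the number of switches of a curve between cleanly intersecting Lagrangian branches. We know of no earlier bound on $(g,h)$ for a general real-analytic $L$. Theorem~\ref{thm:smooth} is related to the area-minimizing surfaces with smooth boundary and infinite topology in \cite{DDH}.

Techniques: Reflection of analytic curves goes back to Alexander \cite{Alexander}, and the use of compact restriction maps to obtain finite-dimensional moduli to Douady \cite{Douady}. Lemma~\ref{lem:tame}(c) is a form of the Bernstein inequality for analytic families \cite{FY}. Leading terms of degenerating families are also extracted order by order in \cite{RS}, along ghost components.

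\subsection*{Structure of the paper}
Section~\ref{sec:examples} contains examples of unbounded topology, including the proof of Theorem~\ref{thm:smooth}. Section~\ref{sec:proof} contains the proof of Theorem~\ref{thm:main}.

\subsection*{Conventions}
A \emph{cycle} is a positive holomorphic $1$-chain $Z$, with support $|Z|$. A \emph{$k$-valued function} on a Riemann surface $R$ is a cycle in $R\times\bC^N$ which is proper of degree $k$ over $R$. Its $k$ values at a point are its \emph{sheets}. Symmetric polynomials in the sheets are holomorphic, so bounded sequences have locally uniformly convergent subsequences. If $R$ is connected, the number of distinct values is constant outside a discrete set, and there these values are locally holomorphic.

We write $H^\infty(\Omega)$ for bounded holomorphic functions, scalar or vector-valued. Sequences are indexed by $\nu$, which is often suppressed, and constants in $O(\cdot)$ do not depend on $\nu$. We pass to subsequences without comment; this happens finitely many times.

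\section{Curves of bounded area and unbounded topology}\label{sec:examples}

\subsection{Slits}
Cut a real line in $\bP^2$ along $h$ disjoint real intervals. The result is a bordered curve in $(\bP^2,\bR\bP^2)$ with $h$ boundary components and area independent of $h$. It is injective in the interior. Thus Theorem~\ref{thm:main} needs an injectivity hypothesis along the boundary too.

\subsection{A smooth Lagrangian torus}
\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
Let $z$ and $x+iy$ be the coordinates on the two factors, and let $\vartheta=\arg z$. Near $L_0=\{|z|=1,\ y=0\}$ the K\"ahler form is $d(\mu\,d\vartheta-y\,dx)$, where $\mu=\mu(|z|)$, $\mu(1)=0$ and $\mu'(1)>0$. Every $C^1$-small smooth function $f(\vartheta,x)$ on $L_0$ defines a Lagrangian torus
\[
L_f=\{\mu=\partial_\vartheta f,\ y=-\partial_xf\}.
\]

For $N\ge2$, the equation $v+v^{-1}=(2z)^N$ defines a smooth curve in $\bP^1\times\bP^1$. It is a double cover of the $z$-line with $2N$ branch points, all in $\{|z|<3/4\}$, so it has genus $N-1$. For $r$ near $1$, its part over $\{|z|>r\}$ consists of two discs. One of them is the graph of a function $v_+$ with a pole at $\infty$. Remove that disc and call the rest $\Sigma_N$. Then $v$ is bounded on $\Sigma_N$, and for small $\eps>0$ the map
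\[
u_N(z,v)=(z,\,2^{-N}+\eps v)
\]
embeds $\Sigma_N$ in $X$. Its boundary is given by $|z|=r$ and
\[
x_N(\vartheta)+iy_N(\vartheta)=2^{-N}+\eps v_+(re^{i\vartheta}).
\]

By the implicit function theorem, we can choose $r=1+O(\eps^2)$ so that $2\pi\mu(r)=\oint y_N\,dx_N$. There is then a periodic function $g_N$ with $g_N(0)=0$ and $g_N'=\mu(r)-y_Nx_N'$. Let $\chi_N(x)$ be a cutoff equal to $1$ near $2^{-N}$ and supported within $2^{-N-2}$ of this point. Put
\[
f_N(\vartheta,x)=\chi_N(x)\big(g_N(\vartheta)-y_N(\vartheta)(x-x_N(\vartheta))\big).
\]
For small $\eps$, along $x=x_N(\vartheta)$ we have $\partial_\vartheta f_N=\mu(r)$ and $-\partial_xf_N=y_N$. For fixed $N$, the function $f_N$ tends to $0$ smoothly as $\eps\to0$. Choose $\eps=\eps_N$ so small that $f=\sum_Nf_N$ is smooth and $C^1$-small. The supports are disjoint, so every $u_N$ has boundary on $L_f$.

Relative to a tubular neighborhood of $L_0$, the map $u_N$ is homotopic to its projection to $\bP^1\times\{0\}$. This projection has degree $2$ over $z=0$ and degree $1$ over $z=\infty$. Hence the class of $u_N$ is independent of $N$.
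\end{proof}

The limit of these curves is the sum of a disc and a sphere, and the sphere agrees with its mirror image in $L_0$. This is the configuration that causes the difficulty in the next section.

\section{Proof of the main result}\label{sec:proof}

Suppose that Theorem~\ref{thm:main} fails for a sequence $u_\nu:\Sigma_\nu\to X$ whose complexity tends to infinity. We will find a subsequence of bounded complexity.

\subsection{Reduction to convergent cycles}
Since $L$ is real-analytic, it is the fixed locus of an antiholomorphic involution $\sigma$ of an open set $U\supset L$. Let $Z_\nu$ be the cycle in $X\setminus L$ defined by $u_\nu$. By Schwarz reflection, $u_\nu$ extends to a proper holomorphic map from the double of $u_\nu^{-1}(U)$ to $U$. This defines a cycle $\hat Z_\nu$ in $U$ with
\begin{equation}\label{eq:double}
\hat Z_\nu=Z_\nu+\sigma Z_\nu\quad\text{on }U\setminus L.
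\end{equation}

Cycles of locally bounded area subconverge to a cycle, both as currents and locally in the Hausdorff sense \cite{Bishop,Chirka}. So we may assume $Z_\nu\to Z$ and $\hat Z_\nu\to\hat Z$. In a product chart where the limit is a $k$-valued function, the approximating cycles are $k$-valued functions converging locally uniformly.

\subsection{Pieces and seams}
Choose a smooth function $f\ge0$ on $X$ with zero set $L$, and put $\rho=f+f\circ\sigma$ on $U$. For small generic $r>0$, the sets
\[
C_{\rm in}=|\hat Z|\cap\{\rho\le r\},\qquad C_{\rm out}=|Z|\setminus\{\rho<r\}
\]
are compact, and $|\hat Z|\cap\{\rho=r\}$ is a regular level in the smooth part of $|\hat Z|$. We use the cycles $\hat Z_\nu$ near $C_{\rm in}$ and the cycles $Z_\nu$ near $C_{\rm out}$.

Mark the singular points of $C_{\rm in}$ and $C_{\rm out}$, and one point on each smooth closed component. Around the marked points choose small disjoint product charts $(z,w)\in\bC\times\bC^{n-1}$, away from $\{\rho=r\}$. We require the limit cycle to be a multivalued function over $\{|z|<2\}$ whose support is unbranched over $z\ne0$.

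Let $I$ be a small open interval about $0$. Put $s=|z|-1$ in these charts and $s=\rho-r$ near $\{\rho=r\}$. The condition $s\in I$ cuts out finitely many disjoint annuli in the limit curves, which we call \emph{seams}. Cutting along the circles of a given level $s$ leaves \emph{pieces} of two kinds.
\begin{enumerate}[(i)]
\item The charts at the marked points. Their base is the disc $R_s=\{|z|\le1+s\}$.
\item Smooth compact connected surfaces $R_s$ with non-empty boundary. Each is its own base.
\end{enumerate}
A locally closed smooth open curve in $X$ has a neighborhood biholomorphic to a neighborhood of the zero section in its normal bundle, and this bundle is trivial \cite{Forstneric}. So the seams and the pieces of type (ii) also have product neighborhoods. The neighborhoods of the pieces cover $u_\nu(\Sigma_\nu)$ for large $\nu$.

Finally, add a complex conjugate copy of each piece and each interior seam of $C_{\rm out}$. Attach these copies along $\{\rho=r\}$ by means of $\sigma$. They account for the summand $\sigma Z_\nu$ in \eqref{eq:double}, and all attaching maps are holomorphic. The resulting structure has the following properties.
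\begin{enumerate}[(D1)]
\item Each piece has a connected open base $R=\bigcup_{s\in I}R_s$, with annular \emph{collars} swept out by $\partial R_s$. It carries a convergent sequence $W_\nu$ of multivalued functions to $\bC^{n-1}$.
\item Each seam $A$ carries multivalued functions $S_\nu\to0$.
\item On the side of smaller $s$, the whole of $S_\nu$ is attached to one piece. On the other side, $S_\nu$ is a sum of one or two \emph{parts} $S_\nu^\alpha$, each attached to a piece.
\end{enumerate}
An attachment is a biholomorphism $\psi$, independent of $\nu$, from a neighborhood of $A\times\{0\}$ into the chart of the piece. It makes $A$ an unbranched cover of a collar, preserving $s$. Over each collar, $W_\nu$ is the sum of the cycles attached to it.

These properties survive when $I$ is replaced by any relatively compact open subinterval. We call this \emph{shrinking}, and do it freely. In particular, a holomorphic function on a connected finite cover of a seam or collar may be assumed either to vanish identically or to be bounded away from zero.

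\subsection{A finite-dimensional family}

\begin{Definition}[Tame sequence]
A sequence $x_\nu$ in a complex Banach space $E$ is \emph{tame} if $x_\nu=F(t_\nu)$ for a holomorphic germ $F:(\bC^d,0)\to E$ and a sequence $t_\nu\to0$. It is \emph{quasi-tame} if it is the product of a tame sequence and an arbitrary sequence of scalars.
\end{Definition}

For holomorphic functions, tameness refers to $E=H^\infty$. The rest of the proof is devoted to the following statement and its consequence.

\begin{Proposition}[Tameness of the sheets]\label{prop:tame}
After shrinking, on every piece each symmetric polynomial in the sheets of $W_\nu$ is a tame sequence in $H^\infty(R)$.
\end{Proposition}

\begin{Corollary}
A subsequence of $u_\nu$ has bounded complexity. Hence Theorem~\ref{thm:main} holds.
\end{Corollary}
\begin{proof}
On each original piece, the monic polynomial whose roots are the $i$th coordinates of the sheets has the form $P_i(t_\nu,z,\cdot)$, with $P_i$ monic and holomorphic in $(t,z)$. We use one sequence $t_\nu$ for all pieces. Let $Y_t\subset X$ be the union, over these pieces, of the sets
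\[
\{P_1(t,z,w_1)=\dots=P_{n-1}(t,z,w_{n-1})=0\},
\]
taken in slightly smaller compact semianalytic charts. As $t$ ranges over a small closed polydisc, this is a compact subanalytic family. We have $u_\nu(\Sigma_\nu)\subset Y_{t_\nu}$. Since $Y_t$ lies in a finite union of complex curves, $\dim_\bR Y_t\le2$ and $\dim_\bR(Y_t\cap L)\le1$.

The fibres of a compact subanalytic family of pairs have finitely many homeomorphism types, each of them a finite simplicial pair \cite{vdD,vdDM}. So $(Y_t,Y_t\cap L)$ has a triangulation with a bounded number of simplices.

Let $\tau$ be an open $2$-simplex of $Y_{t_\nu}$. It is open in $Y_{t_\nu}$ and disjoint from $L$. Any point of $u_\nu^{-1}(\tau)$ is interior, and $u_\nu$ is injective near it. By invariance of domain, $\tau\cap u_\nu(\Sigma_\nu)$ is open in $\tau$. It is also closed, so it is empty or equal to $\tau$. The preimage of the $1$-skeleton has empty interior. Therefore $u_\nu(\Sigma_\nu)$ is a union of closed $2$-simplices, and its first Betti number is bounded.
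\end{proof}

\subsection{Tame sequences}
Convergent sequences of numbers are tame. So are finite tuples of tame sequences, and their images under holomorphic maps defined near the limit.

\begin{Lemma}\label{lem:tame}
The following hold after passing to a subsequence.
\begin{enumerate}[\normalfont(a)]
\item A finite sum of quasi-tame sequences is quasi-tame.
\item A quasi-tame sequence is either zero or of the form $b_\nu y_\nu$, where $b_\nu\in\bC$ and $y_\nu$ is tame with nonzero limit. In particular, bounded quasi-tame sequences are tame.
\item If $\Omega$ is connected, $\Omega'\subset\Omega$ is open and non-empty, and $x_\nu\in H^\infty(\Omega)$ is tame, then $\sup_\Omega|x_\nu|=O(\sup_{\Omega'}|x_\nu|)$.
\end{enumerate}
\end{Lemma}
\begin{proof}
For (a), divide by the largest scalar factor, so that all the factors converge.

For (b), it suffices to treat $F(t_\nu)$ with $F\not\equiv0$. The germs $\lambda\circ F$, for $\lambda\in E^*$, generate an ideal, and finitely many of them suffice. By principalization \cite{BM}, there is a proper surjective holomorphic map $\pi$ from a manifold onto a neighborhood of $0$ such that the pullback of this ideal is locally generated by one monomial. Lift $t_\nu$ to a convergent sequence, and let $t^\beta$ be the monomial at its limit. Every $\lambda\circ F\circ\pi$ is divisible by $t^\beta$. Comparing Taylor coefficients gives $F\circ\pi=t^\beta F_1$ with $F_1$ holomorphic. One of the generators is $t^\beta$ times a unit, so $F_1(0)\ne0$.

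Part (c) follows from (b) and the identity theorem.
\end{proof}

\begin{Lemma}[Approximate fixed points]\label{lem:fixed}
Let $\Phi:(\bC^d\times E,0)\to E$ be holomorphic, with $D_\xi\Phi(0,0)$ compact. Suppose that $t_\nu,\xi_\nu,e_\nu\to0$ and $\xi_\nu=\Phi(t_\nu,\xi_\nu)+e_\nu$. Then $\xi_\nu=\xi_\nu^*+O(\|e_\nu\|)$ for a tame sequence $\xi_\nu^*$.
\end{Lemma}
\begin{proof}
We have $\Phi(0,0)=0$. Choose a finite rank operator $T$ such that $1-D_\xi\Phi(0,0)+T$ is invertible. The map $\xi\mapsto\xi-\Phi(t,\xi)+T\xi$ has a local inverse $\Psi(t,\cdot)$, holomorphic in both variables. Then $\xi_\nu=\Psi(t_\nu,T\xi_\nu+e_\nu)$, and we take $\xi_\nu^*=\Psi(t_\nu,T\xi_\nu)$.
\end{proof}

Every open Riemann surface has a Cauchy kernel \cite{BS}. Thus, for a compact bordered subsurface $R'$ and an open set $\Omega\Subset\operatorname{int}R'$, there is a bounded operator
\[
\mathcal C:C(\partial R')\to H^\infty(\Omega)
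\]
which reproduces functions holomorphic on $R'$. Taking $\partial R'$ in the collars gives the following principle.
\begin{itemize}
\item[(E)] If $f_\nu$ is holomorphic on $R$ and is within $\eta_\nu$ of a tame sequence on the collars, then after shrinking it is within $O(\eta_\nu)$ of a tame sequence on $R$.
\end{itemize}

\subsection{Models and separating polynomials}

\begin{Definition}[Model, cluster]
A \emph{model of scale} $\delta=\delta_\nu\in(0,1]$ assigns to each seam a finite unbranched cover $\tilde A\to A$, possibly disconnected, and a tame sequence $c_\nu:\tilde A\to\bC^{n-1}$ tending to $0$, with the following uniform properties.
\begin{enumerate}[\normalfont(M1)]
\item If $a\ne b$ lie in one fibre, then $\delta=O(|c(a)-c(b)|)$.
\item The sheets of $S_\nu$ over $z$ are partitioned into non-empty \emph{clusters}, one for each $a$ over $z$. The sheets of the cluster of $a$ are $c(a)+o(\delta)$.
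\end{enumerate}
The \emph{degree} of the model is the sum of the degrees of the covers.
\end{Definition}

The choice $\tilde A=A$, $c=0$, $\delta=1$ is a model. The degree of any model is at most the total number of sheets on the seams. The number of sheets of a given part in the cluster of $a$ is locally constant in $a$, and we may take it to be independent of $\nu$.

An attaching map $\psi$ carries the graph of a small function $h$ on $\tilde A$ to the graph of a function $h^\psi$, where $\tilde A$ is now viewed as a cover of the collar. By the inverse function theorem, the operation $h\mapsto h^\psi$ and its reverse are holomorphic between $H^\infty$ spaces, with an arbitrarily small loss of domain. We use two consequences.
\begin{enumerate}[(C1)]
\item The vertical distance from a point to such a graph changes by a bounded factor under $\psi$. So a model induces a cover of the collars of each piece and a tame function on it, still denoted $c$, satisfying (M1) and (M2) for $W_\nu$. Here we discard the components of $\tilde A$ whose clusters miss the attached part.
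\item The rescaled operation $\xi\mapsto\big((c+\delta\xi)^\psi-c^\psi\big)/\delta$ is holomorphic in $(c,\delta,\xi)$, including at $\delta=0$. So is its reverse.
\end{enumerate}

We also need an elementary polynomial. For numbers $T_1,\dots,T_k$ and $m\le k$, put
\begin{equation}\label{eq:q}
q(T)=\sum_{\substack{J\subset\{1,\dots,k\}\\ |J|=m}}\ \prod_{\substack{i,j\in J\\ i<j}}(T_i-T_j)^2\prod_{i\in J}(T-T_i).
\end{equation}
Its coefficients are symmetric in the $T_i$, and it has two properties.
\begin{enumerate}[(Q1)]
\item If the $T_i$ take exactly $m$ distinct values, these are simple zeros of $q$.
\item If the $T_i$ are bounded and form $m$ groups of diameter at most $\eta$, then $q(T_j)=O(\eta)$ for all $j$.
\end{enumerate}
For (Q1), all nonzero summands are equal. For (Q2), among any $m+1$ indices two belong to the same group.

\begin{Lemma}[Separating polynomial]\label{lem:sep}
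Fix a model and a piece. After shrinking and a linear change of coordinates in $\bC^{n-1}$, the following holds for each coordinate $w$, where $c$ denotes the corresponding component of the model. There are a scale $\gamma>0$ with $\delta=O(\gamma)$ and polynomials $\theta_\nu(z,w)$ in $w$, of fixed degree and with quasi-tame coefficients in $H^\infty(R)$, such that:
\begin{enumerate}[\normalfont(i)]
\item for $a$ over a point $z$ of the collars, the polynomials
\[
\Theta_\nu(a,\omega)=\theta_\nu(z,c(a)+\gamma\omega)
\]
have tame coefficients, and their limit satisfies $\partial_\omega\Theta(a,0)\ne0$;
\item $\Theta(a,0)\ne\Theta(b,0)$ whenever $a\ne b$ lie in one fibre.
\end{enumerate}
Moreover, the cover has the same degree over all collars of the piece.
\end{Lemma}
\begin{proof}
The pairs $(a,b)$ of distinct points in one fibre form a finite union of annuli. By Lemma~\ref{lem:tame}(b), on each of them $c(a)-c(b)$ is a scalar times a sequence with nonzero limit. Choose coordinates none of which annihilates any of these limits, and shrink. Then (M1) holds for each coordinate separately, and on each annulus of pairs $|c(a)-c(b)|$ is comparable to its supremum.

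We construct $\theta$ inductively, keeping (i) and the following weaker form of (ii):
\begin{itemize}
\item[(ii$'$)] on each annulus of pairs, either $\Theta(a,0)\ne\Theta(b,0)$ everywhere, or $c(a)-c(b)=o(\gamma)$.
\end{itemize}
In the second case $\Theta(a,0)=\Theta(b,0)$, and we write $a\sim b$. We start with $\theta=w$ and $\gamma=1$.

Let $w_j(z)$ be the sheets of $W_\nu$ and put $T_j=\theta_\nu(z,w_j)$. On the collars, $T_j=\Theta_\nu(a,0)+o(\delta/\gamma)$ if $w_j$ is in the cluster of $a$. By (E), symmetric polynomials in the $T_j$ are within $o(\delta/\gamma)$ of tame sequences on $R$. In particular, the $T_j$ converge to a multivalued function on $R$. Let $m$ be its generic number of distinct values. Since $R$ is connected, each fibre over each collar has exactly $m$ classes for $\sim$. If there is no pair $a\sim b$, we are done.

Otherwise, let $\gamma'$ be the supremum of $|c(a)-c(b)|$ over all pairs $a\sim b$. Then $\delta=O(\gamma')$ and $\gamma'=o(\gamma)$. Form $q_\nu(z,T)$ by \eqref{eq:q}, and let $q_\infty$ be its limit. Choose $\tilde q_\nu$ with tame coefficients on $R$ and $\tilde q_\nu-q_\nu=o(\delta/\gamma)$. Define
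\[
\phi_\nu(z,w)=\frac{\gamma}{\gamma'}\,\tilde q_\nu\big(z,\theta_\nu(z,w)\big).
\]
Its coefficients are quasi-tame. By (Q2), $\phi_\nu(z,c(a))$ is bounded on the collars. Taylor expansion gives, coefficientwise in $\omega$,
\[
\phi_\nu(z,c(a)+\gamma'\omega)=\phi_\nu(z,c(a))+\kappa(a)\,\omega+o(1),
\]
where $\kappa(a)=\partial_Tq_\infty(z,\Theta(a,0))\,\partial_\omega\Theta(a,0)$ is nonzero by (Q1).

By Lemma~\ref{lem:tame}, the polynomial $\theta+\lambda\phi$ satisfies (i) at scale $\gamma'$ for every constant $\lambda\ne0$. It separates the pairs $a\sim b$ whose distance is comparable to $\gamma'$. For generic $\lambda$, after shrinking, it still separates the pairs that $\theta$ separated. The remaining pairs have distance $o(\gamma')$. So (ii$'$) holds with fewer unseparated annuli of pairs, and the induction terminates.
\end{proof}

\subsection{Key step: splitting a cluster}

\begin{Lemma}\label{lem:key}
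Given a model, one of the following holds after shrinking.
\begin{enumerate}[\normalfont(a)]
\item On each seam there is a tame function $h$ on $\tilde A$ such that every sheet in the cluster of $a$ equals $h(a)$.
\item There is a model of larger degree.
\end{enumerate}
\end{Lemma}
\begin{proof}
Apply Lemma~\ref{lem:sep} to every piece. Choose levels and open intervals with
\[
s_0\in I_0\Subset I_1\Subset(s_-,s_+)\Subset I.
\]
Let $\eps=\eps_\nu$ be the largest diameter of a cluster over $s\in\bar I_0$, on any seam. Then $\eps=o(\delta)$. Estimates below are locally uniform in $s\in I$. We write $t$ for a tuple containing the parameters of all tame sequences that occur, including $\delta$.

\smallskip
\emph{Step 1: the clusters of $S_\nu$ have diameter $O(\eps)$ for $s\le s_0$, and those of each part $S_\nu^\alpha$ have diameter $O(\eps)$ for all $s$.}

Fix a piece and a coordinate $w$. Over $I_0$, each cluster lies within $\eps$ of the graph of its mean. By (C1), the clusters of $W_\nu$ have diameter $O(\eps)$ over $\partial R_{s_0}$. Let $m$ be their number, put $T_j=\theta_\nu(z,w_j)$, and form $q_\nu$ by \eqref{eq:q}. By (Q2), the multivalued function with sheets $q_\nu(z,T_j)$ is $O(\eps/\gamma)$ on $\partial R_{s_0}$. The maximum principle for its elementary symmetric functions gives the same bound on $R_{s_0}$.

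On the collars, the map $\omega\mapsto q_\nu(z,\Theta_\nu(a,\omega))$ is uniformly bi-Lipschitz near $0$, by (Q1) and Lemma~\ref{lem:sep}. So the clusters of $W_\nu$ have diameter $O(\eps)$ on the portion of the collars inside $R_{s_0}$. By (D3) and (C1), this gives the bound for $S_\nu$ when $s\le s_0$ and for $S_\nu^\alpha$ when $s\ge s_0$. Each part is contained in $S_\nu$, so the claim follows.

\smallskip
Let $\tilde A_\alpha\subset\tilde A$ consist of the components whose clusters meet $S^\alpha_\nu$. Write the mean of the sheets of $S_\nu^\alpha$ in the cluster of $a$ as $c(a)+\delta\xi_\alpha(a)$. Write the mean of the whole cluster as $c(a)+\delta\xi_{\rm av}(a)$, so that $\xi_{\rm av}$ is a fixed weighted average of the $\xi_\alpha$. These functions are holomorphic and tend to $0$. Let $\xi$ be the tuple of all the $\xi_\alpha$, and let $E_i$ be the $H^\infty$ space of such tuples over $I_i$.

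\smallskip
\emph{Step 2: there is a holomorphic germ $\Phi_1:(\bC^d\times E_0,0)\to E_1$ with}
\begin{equation}\label{eq:fixed}
\xi|_{I_1}=\Phi_1(t,\xi|_{I_0})+O(\eps/\delta).
\end{equation}

Fix a piece. Transport the relevant functions $\xi_\alpha$ or $\xi_{\rm av}$ to the cover of its collars by (C2), and call the result $\zeta$. By Step 1, inside $R_{s_0}$ the sheets of the cluster of $a$ are $c(a)+\delta\zeta(a)+O(\eps)$. Let $k(a)$ be their number.

Now fix a coordinate $w$, and use $c$ and $\zeta$ for the corresponding components. For $0\le l<m$, put
\[
G_l(z,w)=\frac1\delta\int_0^w\theta_\nu(z,w')^l\,dw',\qquad J_l(z)=\sum_jG_l(z,w_j(z)).
\]
The function $J_l$ is holomorphic on $R$. On the collars, define
\begin{align*}
J_l^0(z)&=\sum_{a\mapsto z}k(a)\,G_l(z,c(a)),\\
N_l(t,\zeta)(z)&=\sum_{a\mapsto z}k(a)\int_0^{\zeta(a)}\Theta_\nu\big(a,(\delta/\gamma)\omega\big)^l\,d\omega.
\end{align*}
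Then $J_l^0$ is quasi-tame, and $N_l$ is a polynomial in $\zeta$ with tame coefficients. On the portion of the collars inside $R_{s_0}$,
\[
J_l=J_l^0+N_l(t,\zeta)+O(\eps/\delta).
\]

In each collar, one of the circles $s=s_\pm$ lies in the interior of $R_{s_0}$. Let $\Omega$ be a thin annulus around it, and let $\mathcal C$ be the Cauchy operator of $R_{s_0}$. The identity $J_l=\mathcal CJ_l$ gives
\begin{equation}\label{eq:cauchy}
N_l(t,\zeta)=\mathcal CN_l(t,\zeta)+(\mathcal CJ_l^0-J_l^0)+O(\eps/\delta)\quad\text{on }\Omega.
\end{equation}
The term in parentheses is quasi-tame. It tends to zero because all the other terms do. So it is tame by Lemma~\ref{lem:tame}(b), although $J_l^0$ itself may be unbounded.

At $(t,\zeta)=(0,0)$, the derivative of $(N_0,\dots,N_{m-1})$ in $\zeta$ is given fibrewise by the matrix $\big(k(a)\Theta(a,0)^l\big)$. This weighted Vandermonde matrix is uniformly invertible by Lemma~\ref{lem:sep}(ii). Apply the inverse function theorem in $H^\infty$ to the left side of \eqref{eq:cauchy}. It expresses $\zeta$ over $\Omega$ as a holomorphic function of $t$ and $\zeta|_{\partial R_{s_0}}$, up to $O(\eps/\delta)$.

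Do this for all coordinates and pieces, and return to the seams by (C2). Up to $O(\eps/\delta)$, we have expressed $\xi_\alpha$ on $\{s=s_+\}$ and $\xi_{\rm av}$ on $\{s=s_-\}$ as holomorphic functions of $(t,\xi|_{I_0})$. By Step 1, $\xi_\alpha=\xi_{\rm av}+O(\eps/\delta)$ on $\{s=s_-\}$. Cauchy's formula on the annuli $\tilde A_\alpha\cap\{s_-\le s\le s_+\}$ now gives \eqref{eq:fixed}.

\smallskip
\emph{Step 3: over $I_1$, each cluster lies within $O(\eps)$ of one tame graph.}

The restriction $E_1\to E_0$ is compact, so Lemma~\ref{lem:fixed} applies to \eqref{eq:fixed}. It gives $\xi|_{I_0}=\xi^*+O(\eps/\delta)$ with $\xi^*$ tame. Substituting back, we get $\xi|_{I_1}=\Phi_1(t,\xi^*)+O(\eps/\delta)$. By Step 1, the sheets of $S_\nu^\alpha$ therefore lie within $O(\eps)$ of the tame function
\[
h_\alpha=c+\delta\,\Phi_1(t,\xi^*)_\alpha
\]
over $I_1$. Suppose that a component of $\tilde A$ belongs to both $\tilde A_\alpha$ and $\tilde A_\beta$. There $h_\alpha-h_\beta$ is tame, and it is $O(\eps)$ over $I_0$ by the definition of $\eps$. By Lemma~\ref{lem:tame}(c), it is $O(\eps)$ over $I_1$. Choosing one $h_\alpha$ on each component gives the required tame function $h$.

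\smallskip
\emph{Step 4: the leading term.}

If $\eps_\nu=0$ for infinitely many $\nu$, then (a) holds. Otherwise, subtract $h(a)$ from the sheets of the cluster of $a$ and divide by $\eps$. By Step 3, this gives bounded multivalued functions on $\tilde A$ over $I_1$. They converge locally uniformly to a multivalued function $V$. The largest diameter of $V$ over $\bar I_0$ is $1$. So $V$ generically takes at least two distinct values on some component of some $\tilde A$.

Shrink inside $I_1$ so that the support of $V$ is an unbranched cover $\tilde A'\to\tilde A$, and let $v$ be the tautological function on it. Put
\[
c'=h+\eps v,\qquad\delta'=\eps.
\]
Then $c'$ is tame, tends to $0$, and satisfies (M2). Distinct points over the same point of $\tilde A$ give values at distance comparable to $\eps$. Other pairs in one fibre give values at distance at least a constant times $\delta$. So (M1) holds, and we have a model of larger degree.
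\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:tame}]
Start with the model $\tilde A=A$, $c=0$, $\delta=1$, and apply Lemma~\ref{lem:key} repeatedly. The degree is bounded, so alternative (a) occurs after finitely many steps. The sheets of $W_\nu$ over the collars are then the values of the tame functions $h^\psi$, with fixed multiplicities. Their symmetric polynomials are tame on the collars, and hence on $R$ by (E) with $\eta_\nu=0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Alexander} H.~Alexander, \emph{Continuing $1$-dimensional subvarieties}, Math. Ann. 191 (1971).

\bibitem{Barlet} D.~Barlet, \emph{Espace analytique r\'eduit des cycles analytiques complexes compacts d'un espace analytique complexe de dimension finie}, Lecture Notes in Math. 482, Springer, 1975.

\bibitem{BS} H.~Behnke and K.~Stein, \emph{Entwicklung analytischer Funktionen auf Riemannschen Fl\"achen}, Math. Ann. 120 (1949).

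\bibitem{BM} E.~Bierstone and P.~Milman, \emph{Canonical desingularization in characteristic zero by blowing up the maximum strata of a local invariant}, Invent. Math. 128 (1997).

\bibitem{Bishop} E.~Bishop, \emph{Conditions for the analyticity of certain sets}, Michigan Math. J. 11 (1964).

\bibitem{Chirka} E.~M.~Chirka, \emph{Complex analytic sets}, Kluwer, 1989.

\bibitem{CEL} K.~Cieliebak, T.~Ekholm and J.~Latschev, \emph{Compactness for holomorphic curves with switching Lagrangian boundary conditions}, J. Symplectic Geom. 8 (2010).

\bibitem{DDH} C.~De Lellis, G.~De Philippis and J.~Hirsch, \emph{Nonclassical minimizing surfaces with smooth boundary}, J. Differential Geom. 122 (2022).

\bibitem{DW} A.~Doan and T.~Walpuski, \emph{Castelnuovo's bound and rigidity in almost complex geometry}, Adv. Math. 379 (2021).

\bibitem{Douady} A.~Douady, \emph{Le probl\`eme des modules pour les sous-espaces analytiques compacts d'un espace analytique donn\'e}, Ann. Inst. Fourier 16 (1966).

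\bibitem{vdD} L.~van den Dries, \emph{Tame topology and o-minimal structures}, Cambridge University Press, 1998.

\bibitem{vdDM} L.~van den Dries and C.~Miller, \emph{Geometric categories and o-minimal structures}, Duke Math. J. 84 (1996).

\bibitem{Duval} J.~Duval, \emph{On a result by Y.~Groman and J.~P.~Solomon}, Math. Ann. 364 (2016).

\bibitem{Forstneric} F.~Forstneri\v c, \emph{Stein manifolds and holomorphic mappings}, 2nd ed., Springer, 2017.

\bibitem{FY} J.-P.~Fran\c coise and Y.~Yomdin, \emph{Bernstein inequalities and applications to analytic geometry and differential equations}, J. Funct. Anal. 146 (1997).

\bibitem{Fujiki} A.~Fujiki, \emph{Closedness of the Douady spaces of compact K\"ahler spaces}, Publ. Res. Inst. Math. Sci. 14 (1978).

\bibitem{GS} Y.~Groman and J.~P.~Solomon, \emph{A reverse isoperimetric inequality for $J$-holomorphic curves}, Geom. Funct. Anal. 24 (2014).

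\bibitem{IShev} S.~Ivashkovich and V.~Shevchishin, \emph{Gromov compactness theorem for stable curves}, arXiv:math/9903047.

\bibitem{ISuk} S.~Ivashkovich and A.~Sukhov, \emph{Schwarz reflection principle, boundary regularity and compactness for $J$-complex curves}, arXiv:0711.1737.

\bibitem{RS} F.~Rezaee and M.~Swaminathan, \emph{An obstruction to smoothing stable maps}, arXiv:2407.01845.

\end{thebibliography}

\end{document}
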